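\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bf,small]{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\DeclareMathOperator{\MP}{mp}
\DeclareMathOperator{\rad}{rad}

\title{The broadcast domination number is at most\\ twice the multipacking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{broadcast domination number} $\gamma_b(G)$ of a graph $G$ is the least sum of radii in a cover of $V(G)$ by balls of positive integer radius. Its dual, the \emph{multipacking number} $\MP(G)$, is the largest size of a vertex set having at most $r$ vertices in each ball of radius $r\ge1$. Beaudou, Brewster, and Foucaud (2019) conjectured that $\gamma_b(G)\le 2\MP(G)$ for every graph $G$, and asked whether arbitrarily large connected graphs attain equality. We prove the conjecture and answer the question: a connected graph with $\MP(G)=p$ and $\gamma_b(G)=q$ exists if and only if $p\le q\le 2p$. The factor $2$ cannot be lowered even for large connected cubic graphs. Our proof gives a $2$-approximation algorithm for the multipacking number, and we show that this ratio is optimal under the Exponential Time Hypothesis.
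\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple, and nonempty. For a vertex $v$ of a graph $G$ and a positive integer $r$, the \emph{ball} $N_r[v]$ of radius $r$ consists of the vertices at distance at most $r$ from $v$. Given $f:V(G)\to\mathbb{Z}_{\ge0}$, a vertex $u$ \emph{hears from} $v$ if $f(v)>0$ and $u\in N_{f(v)}[v]$. If every vertex hears from some vertex, then $f$ is a \emph{dominating broadcast}, and its \emph{cost} is $\sum_v f(v)$. The least possible cost is the \emph{broadcast domination number} $\gamma_b(G)$. This parameter is due to Erwin \cite{Erwin}, and its theory is surveyed in \cite{HMY2021}. Allowing only values at most $k$ gives the \emph{$k$-limited broadcast domination number} $\gamma_{b,k}(G)$.

One line of research bounds these parameters by the order of the graph. For example, Choi and Park \cite{CP} recently proved the conjecture of Henning, MacGillivray, and Yang \cite{HMY2020} that $\gamma_{b,2}(G)\le |V(G)|/3$ when $G$ is cubic. Another line asks what forces every dominating broadcast of a given graph to be expensive. Linear programming duality suggests an answer \cite{BMT,Teshima}. A set $M\subseteq V(G)$ is a \emph{multipacking} if $|M\cap N_r[v]|\le r$ for all $v\in V(G)$ and $r\ge1$, and the \emph{multipacking number} $\MP(G)$ is the largest size of a multipacking. Covering $M$ costs at least $|M|$, and so $\MP(G)\le\gamma_b(G)$. Equality holds for trees \cite{Teshima} and, more generally, for strongly chordal graphs \cite{BMY}.

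The basic question is how far apart the two parameters can be. Hartnell and Mynhardt \cite{HM} showed that $\gamma_b(G)\le3\MP(G)-2$ if $\MP(G)\ge2$, and asked whether the factor $3$ can be improved. Beaudou, Brewster, and Foucaud proposed the following answer.

\begin{Conj}[\cite{BBF}]\label{conj}
For every graph $G$, $\gamma_b(G)\le2\MP(G)$.
\end{Conj}

They verified it for $\MP(G)\le4$ and proved the following, which to our knowledge is the best general bound so far.

\begin{Thm}[\cite{BBF}]\label{thm:BBF}
For every graph $G$, $\gamma_b(G)\le2\MP(G)+3$.
\end{Thm}

They listed connected graphs with $\gamma_b(G)=2\MP(G)$ and $\MP(G)\le2$, noted that no such graph was known with $\MP(G)=3$, and asked whether there are arbitrarily large ones. Rajendraprasad, Sani, Sasidharan, and Sen later showed that the hypercube $Q_n$, which has $\gamma_b(Q_n)=n-1$ for $n\ge3$, reaches the ratio $2$ in the limit.

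\begin{Thm}[\cite{RSSS}]\label{thm:cube}
For every positive integer $n$, $\lfloor n/2\rfloor\le\MP(Q_n)\le n/2+6\sqrt{2n}$.
\end{Thm}

We settle both the conjecture and the question. The upper bound comes from the following statement on the radius.

\begin{Thm}\label{thm:radius}
Let $G$ be a connected graph. Then $\rad(G)\le2\MP(G)$, unless $\MP(G)=2$, $\rad(G)=5$, and $\gamma_b(G)\le4$.
\end{Thm}

The exception is needed, as $\MP(Q_5)=2$ (see \cite{RSSS}). A connected graph satisfies $\gamma_b(G)\le\max\{1,\rad(G)\}$, and both $\gamma_b$ and $\MP$ are additive over components. Hence Theorem~\ref{thm:radius} gives our main result.

\begin{Thm}\label{thm:main}
Every graph $G$ satisfies $\gamma_b(G)\le2\MP(G)$.
\end{Thm}

There is no further restriction on the two parameters, even for connected graphs. Moreover, large degrees are not needed to approach the factor $2$.

\begin{Thm}\label{thm:sharp}
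The following hold.
\begin{itemize}
\item[\rm(i)] For positive integers $p$ and $q$, there is a connected graph $G$ with $\MP(G)=p$ and $\gamma_b(G)=q$ if and only if $p\le q\le2p$.
\item[\rm(ii)] For every $\varepsilon>0$, there are connected cubic graphs $G$ with arbitrarily large multipacking number such that $\gamma_b(G)\ge(2-\varepsilon)\MP(G)$.
\end{itemize}
\end{Thm}

The same construction determines both integrality gaps of the underlying linear program (Corollary~\ref{cor:frac}), and shows exactly when Theorem~\ref{thm:main} carries over to $k$-limited broadcasts (Corollary~\ref{cor:limited}).

The factor $2$ is also a computational threshold. While $\gamma_b(G)$ can be computed in polynomial time \cite{HL}, computing $\MP(G)$ is NP-hard \cite{DIL}, and the algorithm of \cite{BBF} finds a multipacking of size at least $(\MP(G)-3)/2$. The \emph{Exponential Time Hypothesis} (ETH) \cite{IP} asserts that, for some $\delta>0$, the satisfiability of $3$-CNF formulas with $n$ variables cannot be decided in time $O(2^{\delta n})$.

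\begin{Thm}\label{thm:approx}
The following hold.
\begin{itemize}
\item[\rm(i)] In every graph $G$, a multipacking of size at least $\gamma_b(G)/2\ge\MP(G)/2$ can be found in polynomial time.
\item[\rm(ii)] Assume ETH, and let $0<\varepsilon<1$. Then no polynomial-time algorithm finds a multipacking of size at least $\MP(G)/(2-\varepsilon)$ in every connected graph $G$.
\end{itemize}
\end{Thm}

Section~\ref{sec:fork} studies sets that lie on two shortest paths, the second starting at the middle of the first. This configuration is the one used in \cite{BBF} for Theorem~\ref{thm:BBF}. We analyze it by a different count, which leaves just one way for it to fail. In Section~\ref{sec:radius}, we show that this failure forces a shortest path to extend, and that two extensions produce a multipacking of another shape. Sections~\ref{sec:sharp} and~\ref{sec:approx} prove Theorems~\ref{thm:sharp} and~\ref{thm:approx}.

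We close the introduction with notation. The distance between $u$ and $v$ in $G$ is $d_G(u,v)$, or $d(u,v)$ when $G$ is understood. A \emph{geodesic} is a shortest path between its ends. The \emph{radius} of a connected graph is $\rad(G)=\min_u\max_v d(u,v)$, so every vertex is an end of a geodesic of length $\rad(G)$. For integers $a$ and $b$, we write $[a,b]=\{i\in\mathbb{Z}\mid a\le i\le b\}$. A set of integers is \emph{separated} if any two of its elements differ by at least $3$. A ball of radius $r$ is \emph{overloaded} by a set $M$ if it contains at least $r+1$ vertices of $M$. Thus $M$ is a multipacking exactly when it overloads no ball.

\section{Multipackings on two geodesics}\label{sec:fork}

The case of one geodesic is well known (see \cite{BBF}).

\begin{Fact}\label{fact:path}
If $u_au_{a+1}\cdots u_b$ is a geodesic and $A\subseteq[a,b]$ is separated, then $\{u_i\mid i\in A\}$ is a multipacking.
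\end{Fact}

\begin{proof}
If a ball of radius $r$ contains $s\ge2$ of these vertices, then $2r\ge3(s-1)\ge2s-1$, and so $r\ge s$.
\end{proof}

Let $k\ge2$. A \emph{$k$-fork} is a pair of geodesics
\[
u_{1-k}\cdots u_{-1}u_0u_1\cdots u_k\qquad\text{and}\qquad y_0y_1\cdots y_{2k-1}
\]
such that $y_0=u_0$. Both have length $2k-1$, and they may share further vertices. For $A\subseteq[1-k,k]$ and $B\subseteq[k+2,2k-1]$, let
\[
M(A,B)=\{u_i\mid i\in A\}\cup\{y_j\mid j\in B\}.
\]
Since $d(u_0,u_i)=|i|$ and $d(u_0,y_j)=j$, we have
\begin{equation}\label{eq:triangle}
d(u_i,y_j)\ge j-|i|.
\end{equation}
In particular, $|M(A,B)|=|A|+|B|$.

\begin{Lem}\label{lem:fork}
Consider a $k$-fork and separated sets $A\subseteq[1-k,k]$ and $B\subseteq[k+2,2k-1]$. Suppose that $M(A,B)$ overloads a ball of radius $r$. Then $B\ne\emptyset$, and one of the following holds for $b=\min B$.
\begin{itemize}
\item[\rm(a)] $b=k+2$ and $d(u_k,y_{k+2})=2$.
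\item[\rm(b)] $r\ge b-3$.
\item[\rm(c)] $r=b-4$ and $A\cap\{1,2\}\ne\emptyset$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $A'\subseteq A$ and $B'\subseteq B$ be the sets of indices of the vertices of $M(A,B)$ in the ball, and let $s=|A'|$ and $t=|B'|$. Then $s+t\ge r+1$, and $s,t\ge1$ by Fact~\ref{fact:path}. Let $m=\min\{|i|\mid i\in A'\}$. Any two vertices of the ball are at distance at most $2r$, and so \eqref{eq:triangle} gives
\begin{equation}\label{eq:vertical}
2r\ge\max B'-m\ge b+3(t-1)-m.
\end{equation}

\noindent(Case 1) Suppose that the elements of $A'$ are all nonnegative or all nonpositive. Their absolute values form a separated subset of $[m,k]$, and so $m\le k-3(s-1)$. By \eqref{eq:vertical},
\[
2r\ge(b-k)+3(s+t-2)\ge2+3(r-1).
\]
Hence $r=1$, and all the inequalities used are equalities. This gives $b=k+2$, $s=t=1$, $A'=\{k\}$, and $B'=\{k+2\}$. Thus $d(u_k,y_{k+2})\le2$, and (a) follows from \eqref{eq:triangle}.

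\medskip
\noindent(Case 2) Suppose that $A'$ has a positive element and a negative element. As the vertices $u_i$ form a geodesic, $2r\ge\max A'-\min A'\ge3(s-1)$. If $m=0$, then adding this to \eqref{eq:vertical} gives
\[
4r\ge b+3(s+t-2)\ge b+3r-3,
\]
and (b) holds.

Now let $m\ge1$, and let $g$ be the least positive element of $A'$ minus the greatest negative element of $A'$. Then $g\ge\max\{3,2m\}$ and $2r\ge\max A'-\min A'\ge3(s-2)+g$. Adding \eqref{eq:vertical} gives $4r\ge b+3(s+t-3)+g-m$, and therefore
\[
r\ge b-6+(g-m).
\]
Here $g-m\ge\max\{3-m,m\}\ge2$. If (b) fails, then $r=b-4$ and $g-m=2$, so that $(m,g)$ is $(1,3)$ or $(2,4)$. The two elements defining $g$ are then $\{-1,2\}$, $\{-2,1\}$, or $\{-2,2\}$, and (c) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:radius}}\label{sec:radius}

Throughout this section, $G$ is a connected graph and $k\ge2$ is an integer such that
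\begin{equation}\label{eq:assume}
\rad(G)\ge2k-1\qquad\text{and}\qquad G\text{ has no multipacking of size }k.
\end{equation}
Our aim is to show that $k=3$ and $\gamma_b(G)\le4$.

\subsection{Extending a geodesic}

\begin{Lem}\label{lem:extend}
The integer $k$ is divisible by $3$. Moreover, for every geodesic $u_{1-k}\cdots u_k$, there are vertices $u_{k+1},\ldots,u_{2k-1}$ such that $u_0u_1\cdots u_{2k-1}$ is a geodesic.
\end{Lem}

\begin{proof}
By \eqref{eq:assume}, every vertex is an end of a geodesic of length $2k-1$. Take any geodesic $u_{1-k}\cdots u_k$, and complete it to a $k$-fork with a geodesic $y_0\cdots y_{2k-1}$. Let
\[
B=\{j\in[k+2,2k-1]\mid j\equiv2k-1\pmod 3\},
\]
so that $|B|=\lfloor k/3\rfloor$. If $3\mid k$, then let
\[
A=\{1-k,4-k,\ldots,-2\}\cup\{3,6,\ldots,k\}.
\]
If $3\nmid k$, then obtain $A$ from $\{i\in[1-k,k]\mid i\equiv1-k\pmod3\}$ by replacing its largest element with $k$. In both cases, $A$ is separated, contains $1-k$ and $k$, and has size $\lceil2k/3\rceil$.

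Thus $|M(A,B)|=k$, and by \eqref{eq:assume} the set $M(A,B)$ overloads a ball of some radius $r\le k-1$. Since $d(u_{1-k},u_k)=2k-1>2r$, this ball misses a vertex of $M(A,B)$. Hence $r\le k-2$.

We apply Lemma~\ref{lem:fork}. Note that $b\ge k+2$, and that $b=k+2$ implies $k+2\equiv2k-1\pmod3$, that is, $3\mid k$. Outcome (b) contradicts $r\le k-2$. Outcome (c) forces $b=k+2$, and so $3\mid k$; but then $A\cap\{1,2\}=\emptyset$, a contradiction. Therefore (a) holds, and in particular $3\mid k$.

Let $u_{k+1}$ be a common neighbor of $u_k$ and $y_{k+2}$, and let $u_j=y_j$ for $j\in[k+2,2k-1]$. Then $u_0\cdots u_{2k-1}$ is a walk of length $2k-1$ from $y_0$ to $y_{2k-1}$, and hence a geodesic.
\end{proof}

\subsection{A multipacking on three overlapping geodesics}

\begin{Lem}\label{lem:three}
We have $k=3$.
\end{Lem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:extend}, $3\mid k$ and $k\ge6$. Take a geodesic $u_{1-k}\cdots u_k$ and apply Lemma~\ref{lem:extend} to it. Then apply the lemma to the resulting geodesic $u_0\cdots u_{2k-1}$, with indices shifted by $k-1$. We obtain a walk $u_{1-k}\cdots u_{3k-2}$ in which
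\[
P_1=u_{1-k}\cdots u_k,\qquad P_2=u_0\cdots u_{2k-1},\qquad P_3=u_{k-1}\cdots u_{3k-2}
\]
are geodesics. Let
\[
C=\{1-k,4-k,\ldots,-5\}\cup\{0,3,\ldots,2k\}\qquad\text{and}\qquad M=\{u_i\mid i\in C\}.
\]
Then $C$ is separated and $|C|=(k/3-1)+(2k/3+1)=k$.

The pair $P_1,P_2$ is a $k$-fork. For $A=C\cap[1-k,k]$ and $B=\{k+3,k+6,\ldots,2k-3\}$, we have $M=M(A,B)\cup\{u_{2k}\}$ and $|M(A,B)|=k-1$. Every vertex of $M(A,B)$ is within distance $2k-3$ of $u_0$, whereas
\begin{equation}\label{eq:far}
d(u_0,u_{2k})\ge d(u_0,u_{2k-1})-1=2k-2.
\end{equation}
Hence $|M|=k$, and by \eqref{eq:assume} the set $M$ overloads a ball of some radius $r$. Let $S$ be the set of $i\in C$ such that $u_i$ is in this ball. Then $r\le|S|-1\le k-1$.

\medskip
\noindent(Case 1) Suppose that $2k\notin S$. Then the ball is overloaded by $M(A,B)$, and so $r\le k-2$. Since $\min B=k+3$, Lemma~\ref{lem:fork} gives $r\ge k-1$, a contradiction.

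\medskip
\noindent(Case 2) Suppose that $2k\in S$. Let $m=\min\{|i|\mid i\in S\}$. Fact~\ref{fact:path}, applied to $P_3$, shows that $S\not\subseteq[k,2k]$, and so $m\le k-1$. By \eqref{eq:far} and the triangle inequality, $2k-2-m\le2r\le2|S|-2$. Thus
\begin{equation}\label{eq:missing}
|C\setminus S|\le m/2.
\end{equation}
On the other hand, $S$ misses every $i\in C$ with $|i|<m$. It also misses one of $1-k$ and $k$, since $d(u_{1-k},u_k)=2k-1>2r$, and both of these indices have absolute value at least $m$.

By the definition of $C$, the number $m$ is $0$, $3a$, or $3a+2$ for some integer $a\ge1$. The number of $i\in C$ with $|i|<m$ is then $0$, $2a-1$, or $2a$, respectively. Therefore $|C\setminus S|$ is at least $1$, $2a$, or $2a+1$, respectively. Each of these contradicts \eqref{eq:missing}.
\end{proof}

\begin{Lem}\label{lem:small}
We have $\rad(G)=5$ and $\gamma_b(G)\le4$.
\end{Lem}

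\begin{proof}
By Lemma~\ref{lem:three}, $\rad(G)\ge5$ and $G$ has no multipacking of size $3$. By Fact~\ref{fact:path}, $G$ has no geodesic of length $6$, and so $\rad(G)=5$. Take vertices $u$ and $v$ with $d(u,v)=5$. If a vertex $w$ had distance at least $3$ from both, then $\{u,v,w\}$ would be a multipacking, since no ball of radius $2$ contains both $u$ and $v$. Hence $V(G)=N_2[u]\cup N_2[v]$, and $\gamma_b(G)\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
If $\rad(G)>2\MP(G)$, then \eqref{eq:assume} holds for $k=\MP(G)+1$. By Lemmas~\ref{lem:three} and~\ref{lem:small}, $\MP(G)=2$, $\rad(G)=5$, and $\gamma_b(G)\le4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The \emph{Cartesian product} of graphs $H_1,\ldots,H_p$ has vertex set $V(H_1)\times\cdots\times V(H_p)$. Two tuples are adjacent if they differ in exactly one coordinate and are adjacent in that coordinate. Distances in the product are given by
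\begin{equation}\label{eq:product}
d(x,y)=\sum_{i=1}^p d_{H_i}(x_i,y_i).
\end{equation}
We write $H^p$ for the product of $p$ copies of $H$, and $\bar v=(v,\ldots,v)$ for $v\in V(H)$. The hypercube $Q_{2p}$ of Theorem~\ref{thm:cube} is the product of $p$ copies of $C_4$. We obtain exact values by replacing $C_4$ with a graph having the familiar extension property of random graphs.

\subsection{Connected graphs with prescribed parameters}

Let $t\ge2$. A graph $H$ is \emph{$t$-rich} if, for every set $S$ of at most $t$ vertices, some vertex outside $S$ is adjacent to all of $S$ and some vertex outside $S$ is adjacent to none of $S$. A $t$-rich graph has diameter $2$.

\begin{Fact}\label{fact:rich}
Let $t\ge2$ and $0<\eta<1$. There is a $t$-rich graph $H$ with $|N_1[v]|\le\eta|V(H)|$ for all $v$, and there is a $t$-rich graph $H$ with $|N_1[v]|\ge(1-\eta)|V(H)|$ for all $v$.
\end{Fact}

\begin{proof}
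Consider the random graph on $n$ vertices with edge probability $\eta/2$. It fails to be $t$-rich with probability at most $2(n+1)^t(1-(\eta/2)^t)^{n-t}$, which tends to $0$. By the Chernoff bound, the probability that $|N_1[v]|>\eta n$ for some $v$ also tends to $0$. This gives the first graph, and its complement is the second.
\end{proof}

\begin{Lem}\label{lem:product}
Let $p<q\le2p\le t$ be positive integers, and let $H$ be $t$-rich. Let $G$ be the Cartesian product of $a=q-p$ copies of $H$ and $b=2p-q$ copies of $K_{t+1}$. Then the following hold.
\begin{itemize}
\item[\rm(i)] For every set $S$ of at most $t$ vertices of $G$, some vertex has distance $p$ from all vertices of $S$, and some vertex has distance $q$ from all vertices of $S$.
\item[\rm(ii)] $\gamma_b(G)=q$ and $\MP(G)=p$.
\end{itemize}
\end{Lem}

\begin{proof}
(i): In each copy of $K_{t+1}$, choose a vertex outside the projection of $S$. In each copy of $H$, choose a common neighbor of the projection of $S$. By \eqref{eq:product}, the resulting tuple has distance $a+b=p$ from all of $S$. If in each copy of $H$ we choose instead a vertex at distance $2$ from the whole projection, then the distance is $2a+b=q$.

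(ii): The diameter of $G$ is $q$, and so $\gamma_b(G)\le q$. If $f$ has cost less than $q$, then it is positive on fewer than $t$ vertices and all its values are less than $q$. By (i), it is not dominating. Thus $\gamma_b(G)=q$. By (i) again, any $p+1$ vertices lie in a ball of radius $p$, and so $\MP(G)\le p$.

Since $H$ is $t$-rich, it has an independent set $\{h_1,\ldots,h_p\}$ of size $p$. Take distinct vertices $c_1,\ldots,c_p$ of $K_{t+1}$. Let $z_i$ be the tuple with entry $h_i$ in every copy of $H$ and entry $c_i$ in every copy of $K_{t+1}$. Suppose that a ball $N_r[x]$ contains exactly $s\ge r+1$ of the vertices $z_i$, and sum the distances from $x$ to these $s$ vertices. Each copy of $H$ contributes at least $\min\{s,2(s-1)\}=s$, and each copy of $K_{t+1}$ contributes at least $s-1$. Hence $s(s-1)\ge sr\ge ps-b$, and so
\[
b\ge s(p+1-s)=p+(s-1)(p-s)\ge p.
\]
This contradicts $q>p$. Therefore $\{z_1,\ldots,z_p\}$ is a multipacking.
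\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
The condition is necessary by Theorem~\ref{thm:main} and the inequality $\MP(G)\le\gamma_b(G)$. If $p<q\le2p$, then Fact~\ref{fact:rich} and Lemma~\ref{lem:product} give the graph. If $q=p$, then take the path on $3p$ vertices. It is covered by $p$ balls of radius $1$, and it has a multipacking of size $p$ by Fact~\ref{fact:path}.
\end{proof}

We record two more consequences of the case $q=2p$, in which $G=H^p$.

\begin{Cor}\label{cor:limited}
Let $k$ and $p$ be positive integers. If $k\ge2p$, then $\gamma_{b,k}(G)\le2p$ for every graph $G$ with $\MP(G)=p$. If $k<2p$, then $\gamma_{b,k}$ is unbounded on connected graphs with multipacking number $p$.
\end{Cor}

\begin{proof}
A broadcast of cost at most $2p$ has no value above $2p$, so the first statement follows from Theorem~\ref{thm:main}. If $k<2p\le t$ and $H$ is $t$-rich, then Lemma~\ref{lem:product} gives $\MP(H^p)=p$ and $\gamma_{b,k}(H^p)>t$.
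\end{proof}

A \emph{fractional multipacking} assigns nonnegative real weights to the vertices so that each ball of radius $r$ has weight at most $r$. The maximum total weight $\MP_f(G)$ is the common value of the linear relaxations of the two problems, and $\MP(G)\le\MP_f(G)\le\gamma_b(G)$. The whole factor $2$ can occur on either side.

\begin{Cor}\label{cor:frac}
For each positive integer $p$, both $\MP_f(G)/\MP(G)$ and $\gamma_b(G)/\MP_f(G)$ have supremum $2$ over the connected graphs $G$ with $\MP(G)=p$.
\end{Cor}

\begin{proof}
Both ratios are at most $2$ by Theorem~\ref{thm:main}. Let $G=H^p$ with $H$ a $2p$-rich graph, so that $\MP(G)=p$ and $\gamma_b(G)=2p$.

Let $H$ be the first graph of Fact~\ref{fact:rich}, with $\eta=1/(2p^2)$. If $d(x,y)<2p$, then $y_i\in N_1[x_i]$ for some $i$. Thus a ball of radius less than $2p$ has at most $p\eta|V(G)|=|V(G)|/(2p)$ vertices. The constant weight $2p/|V(G)|$ is therefore a fractional multipacking, and $\MP_f(G)=2p$.

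Now let $H$ be the second graph of Fact~\ref{fact:rich}. For each $x\in V(H^p)$ and a uniformly random $c\in V(H)$,
\begin{equation}\label{eq:average}
\Pr\bigl[d(x,\bar c)\le p\bigr]\ge\Pr\bigl[c\in N_1[x_i]\text{ for all }i\bigr]\ge1-p\eta.
\end{equation}
Averaging the weights of the balls $N_p[\bar c]$ gives $(1-p\eta)\MP_f(G)\le p$. Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{Cubic graphs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $p\ge3$, and let $H$ be the second graph of Fact~\ref{fact:rich}, with $t=8p$ and $\eta=1/p^2$. The graph $G_0=H^p$ has diameter $2p$ and minimum degree at least $3$. Let $\Delta$ be its maximum degree, and choose an integer $m$ such that $L=3m+1\ge(2p+1)\Delta$.

Replace each vertex $v$ of $G_0$ by a cycle $C_v$ that has one vertex for each edge at $v$. For each edge $uv$, join the two corresponding vertices of $C_u$ and $C_v$ by a chain of $m$ copies of $K_4-e$. Here consecutive copies are linked by an edge between vertices of degree two, and the two remaining vertices of degree two are joined to $C_u$ and $C_v$, respectively. The result is a connected cubic graph $G$, in which a shortest passage through a chain has length $L$.

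For $x\in V(C_u)$ and $y\in V(C_v)$, we have
\[
L\,d_{G_0}(u,v)\le d_G(x,y)\le L\,d_{G_0}(u,v)+(2p+1)\Delta.
\]
For each $x\in V(G)$, choose $\pi(x)\in V(G_0)$ such that $x$ is within distance $L/2$ of $C_{\pi(x)}$. Then
\begin{equation}\label{eq:scale}
\bigl|d_G(x,y)-L\,d_{G_0}(\pi(x),\pi(y))\bigr|\le2L\qquad\text{for all }x,y\in V(G).
\end{equation}

Let $M$ be a multipacking of $G$. By \eqref{eq:average}, for some $c\in V(H)$, at least $(1-1/p)|M|$ vertices $x\in M$ satisfy $d_{G_0}(\pi(x),\bar c)\le p$. By \eqref{eq:scale}, they lie in a ball of radius $(p+2)L$ centered on $C_{\bar c}$. Hence
\[
\MP(G)\le\frac{p(p+2)}{p-1}\,L.
\]

Next we show that $\gamma_b(G)\ge(2p-3)L$. Suppose that $f$ is a dominating broadcast of smaller cost, and let $X=\{x\mid f(x)\ge L\}$. Then $|X|<2p$. By repeated use of Lemma~\ref{lem:product}(i), there are $w_1,\ldots,w_{6p}\in V(G_0)$ at distance $2p$ from each other and from every vertex of $\pi(X)$. Let $R_i$ be a geodesic of length $L$ in $G$ starting on $C_{w_i}$. By \eqref{eq:scale}, each vertex of $R_i$ has distance at least $(2p-3)L$ from every vertex of $X$, and so it hears from no vertex of $X$. Also, distinct paths $R_i$ are at distance at least $(2p-4)L\ge2L$. Thus a ball of radius $r<L$ meets at most one of them, and does so in at most $2r+1\le3r$ vertices. The cost of $f$ is therefore at least $6p(L+1)/3>2pL$, a contradiction.

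It follows that
\[
\frac{\gamma_b(G)}{\MP(G)}\ge\frac{(2p-3)(p-1)}{p(p+2)},
\]
which tends to $2$ as $p\to\infty$. Finally, $\MP(G)\ge(2p-3)L/2$ by Theorem~\ref{thm:main}, and $L$ can be arbitrarily large.
\end{proof}

\section{Proof of Theorem~\ref{thm:approx}}\label{sec:approx}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(i)]
We treat each component separately, so let $G$ be connected. Let $k=\lceil\rad(G)/2\rceil$. If $k\le1$, then $\gamma_b(G)\le2$ and one vertex suffices. Otherwise $\rad(G)\ge2k-1$ and $\gamma_b(G)\le2k$.

If $k=3$, then we test all triples of vertices. If none is a multipacking, then $\gamma_b(G)\le4$ by Lemma~\ref{lem:small}, and we return two vertices at distance $3$.

If $k\ne3$, then Section~\ref{sec:radius} derives a contradiction from the failure of at most three explicit $k$-sets to be multipackings: one set for each application of Lemma~\ref{lem:extend}, and the set $M$ of Lemma~\ref{lem:three}. We construct these sets in turn by shortest path computations, test each against all balls, and return the first multipacking found.
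\end{proof}

\subsection{A reduction from satisfiability}

We adapt the product construction so that small sets have a common neighbor when a given formula is unsatisfiable. Assignments are encoded by Reed--Solomon codes. Error-correcting codes have been used before to create gaps in domination problems (see \cite{KLM}); the argument below needs only polynomial interpolation.

Fix integers $p\ge\ell\ge2$ and a finite field $\mathbb{F}$ with $2p\le|\mathbb{F}|\le4p$. We regard these as constants. Let $\varphi$ be a $3$-CNF formula with $n$ variables and no repeated clause, and let $h=\lceil n/\ell\rceil$. After adding unused variables, we name the variables $\xi_{i,j}$ with $i\in[1,h]$ and $j\in[0,\ell-1]$. We call $i$ the \emph{row} of $\xi_{i,j}$.

For $I\subseteq[1,h]$, an \emph{$I$-tuple} is a family $F=(F_i)_{i\in I}$ of polynomials in $\mathbb{F}[z]$ of degree less than $\ell$. It assigns truth values to the variables with rows in $I$, where $\xi_{i,j}$ is true if and only if $z^j$ has a nonzero coefficient in $F_i$. We say that $F$ is \emph{refuted} if it makes all literals of some clause false. The \emph{curve} of $F$ is the set $\{(z,F(z))\mid z\in\mathbb{F}\}\subseteq\mathbb{F}\times\mathbb{F}^I$.

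A \emph{point} is an element of $\mathbb{F}\times\mathbb{F}^h$. A \emph{test} is a pair $(I,W)$ such that
\begin{itemize}
\item $I\subseteq[1,h]$, $|I|\le3\cdot2^{p+1}$, and $W\subseteq\mathbb{F}\times\mathbb{F}^I$;
\item every $I$-tuple whose curve contains at least $\ell$ elements of $W$ is refuted.
\end{itemize}
There are polynomially many choices of $I$, and for each of them there are a bounded number of sets $W$ and of $I$-tuples. Thus the number $\tau$ of tests is polynomial in $n$, and the tests can be listed in polynomial time.

Let $H$ be the graph whose vertices are the points and the tests. The points form an independent set, the tests form a clique, and a point $(z,y)$ is adjacent to a test $(I,W)$ if and only if $(z,y|_I)\in W$. Every point has a neighbor, since $\ell\ge2$ and so every pair $(\emptyset,W)$ with $|W|=1$ is a test.

Let $G_\varphi$ be the subgraph of $H^p$ induced by the vertices whose entries include at most one point, possibly repeated. Then
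\begin{equation}\label{eq:size}
|V(G_\varphi)|\le|\mathbb{F}|^{h+1}(\tau+1)^p\le(4p)^{n/\ell}\,n^{O(1)}.
\end{equation}
Replacing entries one at a time shows the following.
\begin{itemize}
\item[$(\dag)$] If a test $c$ is adjacent to every point that is an entry of $x\in V(G_\varphi)$, then $d_{G_\varphi}(x,\bar c)\le p$.
\end{itemize}
In particular, every vertex is joined by a path to $\bar c$ for some test $c$, and these vertices $\bar c$ are joined to each other. So $G_\varphi$ is connected.

\begin{Lem}\label{lem:no}
If $\varphi$ is unsatisfiable, then $\MP(G_\varphi)\le p$.
\end{Lem}

\begin{proof}
Take any $p+1$ vertices of $G_\varphi$, and let $Y$ be the set of points among their entries. Then $|Y|\le p+1$. Each set of $\ell$ points of $Y$ with distinct first coordinates lies on the curve of a unique $[1,h]$-tuple. This tuple falsifies some clause, and we choose one such clause. Let $I$ be the set of rows that occur in the chosen clauses, so that $|I|\le3\cdot2^{p+1}$. Let $W=\{(z,y|_I)\mid(z,y)\in Y\}$.

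Suppose that the curve of an $I$-tuple $F'$ contains $\ell$ elements of $W$. They have distinct first coordinates, and they are the images of $\ell$ points of $Y$. Let $F$ be the $[1,h]$-tuple whose curve contains these points. By the uniqueness of interpolation, $F'=F|_I$. Hence $F'$ falsifies the clause chosen for $F$, and so it is refuted.

Therefore $c=(I,W)$ is a test, and it is adjacent to all of $Y$. By $(\dag)$, the $p+1$ given vertices lie in $N_p[\bar c]$.
\end{proof}

\begin{Lem}\label{lem:yes}
If $\varphi$ is satisfiable, then $\MP(G_\varphi)\ge2p-\ell$.
\end{Lem}

\begin{proof}
Let $F$ be a $[1,h]$-tuple giving a satisfying assignment, and let $T$ be a set of $2p-\ell$ points on its curve. No restriction $F|_I$ is refuted, and so every test has fewer than $\ell$ neighbors in $T$. Put $g(v,w)=\max\{0,2-d_H(v,w)\}$. The sum $\sum_{w\in T}g(v,w)$ is at most $\ell-1$ if $v$ is a test, and at most $2\le\ell$ if $v$ is a point. Distances in $G_\varphi$ are at least those in $H^p$. Hence, for every $x\in V(G_\varphi)$,
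\begin{equation}\label{eq:deficit}
\sum_{w\in T}\max\{0,\,2p-d_{G_\varphi}(x,\bar w)\}\le\sum_{i=1}^p\sum_{w\in T}g(x_i,w)\le p\ell.
\end{equation}

Let $M=\{\bar w\mid w\in T\}$, and consider a ball $N_r[x]$. If $r<p$, then it contains at most one vertex of $M$, since distinct vertices of $M$ are at distance at least $2p$. If $p\le r\le2p-\ell$, then each vertex of $M$ in the ball contributes at least $\ell$ to the left side of \eqref{eq:deficit}, and so there are at most $p\le r$ of them. If $r>2p-\ell$, then $|M|<r$. Thus $M$ is a multipacking.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(ii)]
Suppose that such an algorithm exists and runs in time $O(|V(G)|^\alpha)$, where $\alpha\ge2$. Let $\delta>0$. Fix an integer $m>1/\varepsilon$, choose $\ell\ge2$ so large that $\alpha\log_2(4m\ell)<\delta\ell$, and let $p=m\ell$. Then $2p-\ell>(2-\varepsilon)p$.

Given $\varphi$, we construct $G_\varphi$ and run the algorithm on it. By Lemmas~\ref{lem:no} and~\ref{lem:yes}, the output has more than $p$ vertices if and only if $\varphi$ is satisfiable. By \eqref{eq:size}, the total time is at most $(4p)^{\alpha n/\ell}n^{O(1)}=O(2^{\delta n})$. As $\delta$ was arbitrary, this contradicts ETH.
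\end{proof}

\end{document}
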